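\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
{\bf Realistic model of coincidence counts for all two-photon polarization states; \\
the exact efficiency limit for linear polarizers.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

{\footnotesize {\bf Abstract}

Local hidden variables can imitate an EPR experiment if its detectors are inefficient enough. Eberhard showed in 1993 that two polarizer settings on each side exclude such an imitation at any efficiency above $2/3$. His value is optimal for two settings. With more settings it can be beaten by systems of higher dimension, and the question has remained whether a pair of qubits can beat it too.

We answer this question for the usual photon experiment, with one detector behind each of two linear polarizers. For every two-photon polarization state we construct a local model that reproduces all single and coincidence rates exactly, for all polarizer angles at once, at efficiency $2/3$. Eberhard's limit is therefore exact for any number of settings. The result covers Poisson sources of any intensity and pulsed sources with pair probability up to $0.66$. For arbitrary elliptical analyzers the same construction reproduces the rates at efficiency $(3-\sqrt3)/2\approx0.634$ for all states, and at $2/3-C^2/30$ for a pure state of concurrence $C$. The hidden variables are an orientation and an impact parameter in an auxiliary Euclidean space. The proof reduces to the positivity of one explicit kernel.}

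\section*{1. Introduction}

Lokaj\'{\i}\v{c}ek \cite{lok} proposed to describe EPR experiments with photons by two kinds of hidden variables, a polarization direction and an impact parameter. He wrote the coincidence curve of two polarizers as an integral over a product of local transmission probabilities, and concluded that these experiments cannot decide between quantum mechanics and a local theory. His formula concerns the shape of one curve for one state. It takes no account of the single counts, whose ratio to the coincidences is fixed by the detection efficiency $\eta$. Since the work of Pearle \cite{pea} and of Clauser and Horne \cite{ch} it has been known that the existence of a local model depends on this ratio. The proper problem is thus to find the largest $\eta$ at which the conclusion of Ref.~\cite{lok} is true for every state and every choice of settings.

Eberhard \cite{ebe} proved that this number is at most $2/3$. Massar and Pironio \cite{mp} gave a local model at $\eta=2/(N+1)$ for $N$ settings on each side. It matches Eberhard's value for $N=2$, but its efficiency tends to zero as $N$ grows. Models for all settings are known for the maximally entangled state. With independent losses they reach $\eta=4/(2+\pi)$ for linear polarizers \cite{lar} and $\eta=2/3$ for all analyzers \cite{gg}. Eberhard's limit, however, is approached by weakly entangled states. Wang \cite{wan} extended the model for linear polarizers to those states, and found that its efficiency goes to zero with the entanglement.

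More settings do help in related problems. They lower the threshold of the maximally entangled pair slightly \cite{bg,pv}. If one detector is perfect, three settings lower the threshold of the other from $1/2$ to about $0.43$ \cite{bgss}. With four settings and four-dimensional systems the symmetric threshold falls to $0.618$ \cite{vpb}. We know of no published argument that excludes a similar gain for two qubits.

Such an argument is given here. It uses two known tools. One is Crofton's representation of Euclidean distance by random hyperplanes (see, e.g., Ref.~\cite{dl}). The other is Krivine's idea \cite{kri}, applied to hidden variables in Ref.~\cite{agt}, of fixing the response rule first and then solving for the scalar products that make it exact. The new point is that for a lossy qubit pair these scalar products can be realized precisely up to Eberhard's value. The sections treat the following items:

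(i) the assumptions and the results are stated (Sec.~2);

(ii) the model is constructed and shown to be exact (Sec.~3);

(iii) it is written out for linear polarizers at $\eta=2/3$ (Sec.~4);

(iv) its consequences for elliptical analyzers are derived (Sec.~5);

(v) it is applied to pulsed and continuous sources (Sec.~6);

(vi) the cases that it leaves open are listed (Sec.~7).

\section*{2. Count rates and the origin of the efficiency limit}

We consider experiments that satisfy the first two, or all three, of the following assumptions.

(i) The polarization of a photon pair is described by a density matrix $\varrho$ on $\mathbb C^2\otimes\mathbb C^2$.

(ii) Each side has one detector. A setting on the first side is a positive operator $E$ with $\tr E\le\eta_A$. A setting on the second side is a positive operator $F$ with $\tr F\le\eta_B$. Here $0<\eta_A,\eta_B\le1$.

(iii) The polarizers are linear, i.e., $E$ and $F$ are real matrices in the basis $|0\rangle,|1\rangle$ of horizontal and vertical polarization.

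An ideal analyzer followed by a detector of efficiency $\eta_A$ has $E=\eta_A\Pi$, where $\Pi$ is a projector of rank one. Imperfect polarizers obeying the generalized Malus law of Ref.~\cite{lok} are included, $\tr E$ being the sum of the two principal detection probabilities. Since $\varrho$ is arbitrary, (iii) also covers any two great circles of the two Poincar\'e spheres.

The probabilities of single counts and of coincidences per emitted pair are
\begin{equation}
s=\tr\varrho\,(E\otimes1),\qquad t=\tr\varrho\,(1\otimes F),\qquad c=\tr\varrho\,(E\otimes F).
\end{equation}
A {\it local model of weight $W$} consists of a positive measure $\mu$ of total mass at most $W$, independent of the settings, and of responses $A_E(\lambda),B_F(\lambda)\in[0,1]$ such that
\begin{equation}
s=\int A_E\,d\mu,\qquad t=\int B_F\,d\mu,\qquad c=\int A_EB_F\,d\mu \label{loc}
\end{equation}
for all admitted $E$ and $F$. The weight bounds the mean number of hidden emissions that stand for one quantum pair. An emission that triggers no detector leaves no record, so any finite weight explains the count rates (see Sec.~6).

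Numbers in $[0,1]$ satisfy $AB+AB'+A'B-A'B'\le A+B$. Hence every model, of any weight, obeys the Clauser--Horne inequality \cite{ch}
\begin{equation}
c(E,F)+c(E,F')+c(E',F)-c(E',F')\le s(E)+t(F). \label{che}
\end{equation}
We recall how Eberhard's limit follows from it (compare Ref.~\cite{vpb}). Let $\eta_A=\eta_B=\eta$, and take the state proportional to $|00\rangle+r|11\rangle$ with $0<r\le1$. Let the analyzers $E,F$ transmit $|1\rangle$, and let $E',F'$ transmit the directions $|1\rangle+\sqrt r\,|0\rangle$ and $|1\rangle-\sqrt r\,|0\rangle$. In units of $r^2/(1+r^2)$, the four coincidence terms equal $\eta^2$, $\eta^2/(1+r)$, $\eta^2/(1+r)$ and $0$, and each single term equals $\eta$. Thus (\ref{che}) is violated when
\begin{equation}
\eta>\frac{2(1+r)}{3+r}=\frac23+\frac{4r}{3(3+r)}\,. \label{eb}
\end{equation}

Our results go in the opposite direction. Put
\begin{equation}
q=\frac{(1-\eta_A)(1-\eta_B)}{\eta_A\eta_B}\,.
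\end{equation}

{\bf (A)} {\it Under assumptions (i)--(iii), every state has a local model of weight $8$ if $q\ge1/4$. If $\eta_A,\eta_B\le2/3$, it has one of weight $1.51$.}

{\bf (B)} {\it Under assumptions (i) and (ii) alone, every state has a local model of weight $8$ if $q\ge1/3$. For a pure state of concurrence $C$ it suffices that $q\ge1/(4-C^2)$.}

\medskip
By (A) and (\ref{eb}), the count rates behind linear polarizers with equal efficiencies have a local explanation for all states if and only if $\eta\le2/3$.

\section*{3. Extended space of hidden variables}

\subsubsection*{\it Reduction to pure states}

It is enough to treat $E=\eta_A\Pi$ and $F=\eta_B\Pi'$. Indeed, to $E=e_1\Pi+e_2(1-\Pi)$ we assign the response
\[
A_E=\frac{e_1}{\eta_A}A_{\eta_A\Pi}+\frac{e_2}{\eta_A}A_{\eta_A(1-\Pi)},
\]
which lies in $[0,1]$ by (ii). We do the same for $F$, and (\ref{loc}) follows by linearity.

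It is also enough to treat pure states, since a convex combination of models of weight $W$ has weight $W$. Under (iii) we first replace $\varrho$ by $(\varrho+\varrho^T)/2$. This changes none of $s,t,c$ and gives a mixture of real pure states. A local change of bases, which is real orthogonal for a real state, then leads to the Schmidt form
\begin{equation}
|\psi\rangle=\sqrt{\tfrac{1+V}2}\,|00\rangle+\sqrt{\tfrac{1-V}2}\,|11\rangle,\qquad C=\sqrt{1-V^2}.
\end{equation}
A product state has a model with a single value of $\lambda$, so we assume $0\le V<1$.

For projectors with Bloch vectors $a$ and $b$ one has
\begin{align*}
s&=\tfrac12\eta_A(1+Va_3),\qquad t=\tfrac12\eta_B(1+Vb_3),\\
c&=\tfrac14\eta_A\eta_B\left[1+V(a_3+b_3)+a_3b_3+C(a_1b_1-a_2b_2)\right].
\end{align*}
We introduce the map
\begin{equation}
u\mapsto\tilde u=\frac{(Cu_1,\;Cu_2,\;u_3-V)}{1-Vu_3} \label{ab}
\end{equation}
of the unit sphere onto itself. Its inverse is obtained by changing the sign of $V$. We label the two settings by unit vectors $u$ and $w$, defined by
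\[
u=(-a_1,\,a_2,\,-a_3),\qquad \tilde w=b .
\]
Linear polarizers correspond to $u_2=w_2=0$.

The square bracket in $c$ equals $(1-Vu_3)(1-\tilde u\cdot b)$. By the formula for the inverse map it also equals $(1+Vb_3)(1-u\cdot w)$. Therefore
\begin{equation}
\frac cs=\frac{\eta_B}2\,(1-\tilde u\cdot\tilde w),\qquad \frac ct=\frac{\eta_A}2\,(1-u\cdot w). \label{mal}
\end{equation}
Each conditional probability thus obeys a Malus law. Both are symmetric in $u$ and $w$, although in general $c$ is not.

\subsubsection*{\it Orientation and impact parameter}

Let $\lambda=(g,h)$, where $g$ is a unit vector in $\mathbb R^n$ and $0\le h\le1$. The pair describes a hyperplane with normal $g$ at distance $h$ from the origin. Let $dg$ be the uniform probability measure, write $x_+=\max(x,0)$, and put
\begin{equation}
d\mu=\frac{dg\,dh}{\gamma_n},\qquad \gamma_n=\int(g_1)_+\,dg=\frac{\Gamma(n/2)}{2\sqrt\pi\,\Gamma((n+1)/2)}\,. \label{mu}
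\end{equation}
For vectors $X,Y$ of length at most one, Crofton's formulas read
\begin{equation}
\mu\{g\cdot X>h\}=|X|,\qquad
\mu\{g\cdot X>h,\ g\cdot Y>h\}=\frac{|X|+|Y|-|X-Y|}2\,. \label{cro}
\end{equation}
To check the second, integrate over $h$. This leaves $\min(x,y)_+$ with $x=g\cdot X$ and $y=g\cdot Y$. Then use the symmetry $g\to-g$, the identity
\[
\min(x,y)_++\min(-x,-y)_+=\tfrac12\left(|x|+|y|-|x-y|\right),
\]
and $\int|g\cdot Z|\,dg=2\gamma_n|Z|$. The first formula is the case $Y=X$.

Suppose now that there are unit vectors $\Phi(u)\in\mathbb R^n$ with
\begin{equation}
\Phi(u)\cdot\Phi(w)=G(u,w),\qquad G=2\Big(1-\frac cs\Big)\Big(1-\frac ct\Big)-1. \label{G}
\end{equation}
We let the detectors respond deterministically:
\begin{equation}
\begin{aligned}
A_u(\lambda)&=1\quad\text{if}\quad s(u)\;g\cdot\Phi(u)>h,\\
B_w(\lambda)&=1\quad\text{if}\quad -t(w)\;g\cdot\Phi(w)>h,
\end{aligned} \label{rule}
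\end{equation}
and $0$ otherwise. Each response depends only on $\lambda$ and on the local setting.

Apply (\ref{cro}) with $X=s\,\Phi(u)$ and $Y=-t\,\Phi(w)$. The single counts are $s$ and $t$. Moreover,
\begin{equation}
|X-Y|^2=s^2+t^2+2stG=(s-t)^2+4(s-c)(t-c)=(s+t-2c)^2 .
\end{equation}
Since $c\le\min(s,t)$, we get $|X-Y|=s+t-2c$, and the coincidences equal $c$. So (\ref{loc}) holds exactly. It remains to show that the vectors $\Phi(u)$ exist.

\subsubsection*{\it Positivity of the kernel}

By (\ref{mal}), $G$ is symmetric and $G(u,u)=1$. We show that it is positive semidefinite. Put $\alpha=2/\eta_A-1$ and $\beta=2/\eta_B-1$, so that $(\alpha-1)(\beta-1)=4q$. In both (A) and (B) we have $q\ge1/4$, which is equivalent to
\begin{equation}
\frac1\alpha+\frac1\beta\le1. \label{alb}
\end{equation}
Inserting (\ref{mal}) into (\ref{G}) gives
\begin{equation}
\frac{2\,G(u,w)}{\eta_A\eta_B}=2q-1+\beta\,u\cdot w+\alpha\,\tilde u\cdot\tilde w+(u\cdot w)(\tilde u\cdot\tilde w). \label{exp}
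\end{equation}

Only the constant term can spoil positivity. It is compensated because the components of $u$ and $\tilde u$ are related. With $T(u)=(1-u_3^2)/(1-Vu_3)$, Eq.~(\ref{ab}) yields
\begin{equation}
u_3\tilde u_3=1-T,\qquad u_3-\tilde u_3=VT,\qquad u_1\tilde u_1+u_2\tilde u_2=CT. \label{rel}
\end{equation}

Take any finite set of points $u^{(i)}$ and real numbers $\xi_i$. Write $\langle f\rangle=\sum_i\xi_if(u^{(i)})$, $\sigma=\langle1\rangle$ and $\tau=\langle T\rangle$. The quadratic form of the kernel (\ref{exp}) is
\begin{equation}
Q=(2q-1)\sigma^2+\beta\,|\langle u\rangle|^2+\alpha\,|\langle\tilde u\rangle|^2+\sum_{j,k=1}^3\langle u_j\tilde u_k\rangle^2 .
\end{equation}
Relations (\ref{rel}), the Cauchy--Schwarz inequality and (\ref{alb}) give
\begin{align*}
\langle u_3\tilde u_3\rangle^2&=(\sigma-\tau)^2,\\
\beta\langle u_3\rangle^2+\alpha\langle\tilde u_3\rangle^2&\ge\frac{\langle u_3-\tilde u_3\rangle^2}{1/\alpha+1/\beta}\ge V^2\tau^2,\\
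\langle u_1\tilde u_1\rangle^2+\langle u_2\tilde u_2\rangle^2&\ge C^2\tau^2/D .
\end{align*}
Here $D=2$ on the whole sphere, and $D=1$ on the circle $u_2=0$. We drop the remaining squares, put $\kappa=V^2+C^2/D$, and minimize over $\tau$:
\begin{equation}
Q\ge(2q-1)\sigma^2+(\sigma-\tau)^2+\kappa\tau^2\ge\Big(2q-\frac1{1+\kappa}\Big)\sigma^2 . \label{pos}
\end{equation}

For linear polarizers $\kappa=V^2+C^2=1$, whatever the state. Hence $Q\ge0$ when $q\ge1/4$. On the whole sphere $\kappa=1-C^2/2$. There $Q\ge0$ when $q\ge1/(4-C^2)$, and in particular when $q\ge1/3$.

Finally, $(1-Vu_3)\,G(u,w)$ is a polynomial of degree at most two in $u$. On the sphere such polynomials form a space of dimension nine. A symmetric positive semidefinite kernel of rank at most nine is the Gram kernel of vectors in $\mathbb R^9$, and these are unit vectors because $G(u,u)=1$. So (\ref{G}) can be satisfied with $n=9$, and the total mass of $\mu$ is $1/\gamma_9=256/35<8$. This proves (B) and the first part of (A).

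\section*{4. EPR experiments with linear polarizers}

Let $\eta_A=\eta_B=2/3$. Smaller efficiencies are included by (ii). On the circle $u=(\sin\vartheta,0,\cos\vartheta)$ the vectors can be written down:
\begin{equation}
\Phi(u)=\tfrac13\left(\sqrt2\,(u_3+\tilde u_3),\ \ 1-2u_3\tilde u_3,\ \ 2u_1,\ \ 2\tilde u_1,\ \ \sqrt2\,u_1\tilde u_3,\ \ \sqrt2\,u_3\tilde u_1\right). \label{phi}
\end{equation}
Using (\ref{rel}) and $V^2+C^2=1$ one verifies that
\begin{equation}
\Phi(u)\cdot\Phi(w)=\tfrac29\,(2+u\cdot w)(2+\tilde u\cdot\tilde w)-1=G(u,w). \label{G23}
\end{equation}
Equations (\ref{mu}), (\ref{rule}) and (\ref{phi}) with $n=6$ are thus a complete local model at Eberhard's efficiency.

We now lower its weight. Put $X(\vartheta)=s\,\Phi(u)$, where $s=(1-V\cos\vartheta)/3>0$. Let $S$ be the set of those $\lambda$ for which the first detector responds to at least one setting.

The origin lies in the convex hull of the closed curve $X$. Indeed, the values of $\Phi$ at the two poles add up to $(0,-\frac23,0,0,0,0)$. By continuity there are two points $(\pm u_1,0,u_3)$ with $u_3+\tilde u_3=0$, and the values there add up to $(0,\frac23(1+2u_3^2),0,0,0,0)$.

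It follows that $\max_\vartheta g\cdot X\ge0$ for every $g$. The symmetry $g\to-g$ then gives
\begin{equation}
\begin{aligned}
\mu(S)&=\frac1{2\gamma_n}\int\Big(\max_\vartheta g\cdot X-\min_\vartheta g\cdot X\Big)dg\\
&\le\frac1{4\gamma_n}\int\!\!\int_0^{2\pi}|g\cdot X'|\,d\vartheta\,dg=\frac12\int_0^{2\pi}|X'|\,d\vartheta .
\end{aligned} \label{len}
\end{equation}
From (\ref{ab}) we have $|\tilde u'|=C/(1-V\cos\vartheta)$. Differentiating (\ref{G23}) in both arguments at $u=w$ gives $|\Phi'|^2=\frac23(1+|\tilde u'|^2)$. Therefore
\[
|X'|^2=s'^2+s^2|\Phi'|^2=\tfrac19\left[V^2\sin^2\vartheta+\tfrac23(1-V\cos\vartheta)^2+\tfrac23C^2\right].
\]
The mean of this expression over $\vartheta$ is $(8+V^2)/54\le1/6$. By (\ref{len}) and the Cauchy--Schwarz inequality, $\mu(S)\le\pi/\sqrt6$.

Outside $S$ only the second detector can respond. Its contribution there is
\[
t_0(w)=\int_{\lambda\notin S}B_w\,d\mu\le t(w)-c(u,w)\qquad\text{for every }u .
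\]
Taking $u=-w$ in (\ref{mal}) gives $t_0\le t/3\le2/9$. We may therefore replace the whole complement of $S$ by one point of mass $2/9$, with responses $A_u=0$ and $B_w=\frac92t_0(w)$. Equations (\ref{loc}) are unchanged, and the total mass is at most
\begin{equation}
\frac\pi{\sqrt6}+\frac29<1.51 .
\end{equation}
This completes the proof of (A).

\section*{5. Experiments with elliptical analyzers}

Let $\eta_c$ be the supremum of the equal efficiencies at which a given state has a local model of finite weight for all analyzers. By (B), every state has $\eta_c\ge(3-\sqrt3)/2$. Together with (\ref{eb}) this gives
\begin{equation}
0.6339<\inf_\varrho\eta_c\le\frac23\,. \label{gap}
\end{equation}

For a pure state put $k=\sqrt{4-C^2}\ge\sqrt3$. Statement (B) gives
\[
\eta_c\ge\frac k{1+k}=\frac23-\frac{C^2}{3(1+k)(2+k)}\,,
\]
where the last denominator exceeds $30$. In (\ref{eb}) we have $r\le2r/(1+r^2)=C$. Hence every entangled pure state satisfies
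\begin{equation}
\frac23-\frac{C^2}{30}\le\eta_c\le\frac23+\frac{4C}9\,.
\end{equation}
In the limit of weak entanglement the threshold is therefore $2/3$ even when all analyzers are allowed.

The constant $1/3$ in (B) cannot be lowered within the rule (\ref{rule}). For $V=0$ the mean of (\ref{exp}) over two independent points of the sphere is $2q-2/3$, so $G$ is not positive semidefinite when $q<1/3$. This is a limit of the construction only, since for that state the model of Ref.~\cite{gg} reaches $2/3$.

\section*{6. Pulsed and continuous sources and the realistic model}

A model of weight $W$ gives an ordinary, normalized hidden-variable description in both usual modes of operation.

Suppose that each pulse contains one pair with probability $p\le1/W$ and is empty otherwise. Draw $\lambda$ from $p\mu$, and with the remaining probability send nothing. The probabilities per pulse are $ps$, $pt$ and $pc$, as in quantum mechanics. They determine the joint distribution of the two binary results. For linear polarizers at $\eta\le2/3$, no Bell inequality of any kind can therefore be violated if $p\le0.66$.

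Suppose instead that independent pairs are emitted at the times of a Poisson process of any rate $R$. Let the local source emit the points of a Poisson process with intensity $R\,d\mu$ per unit time. In both descriptions, the coincidences and the unaccompanied counts on the two sides form three independent Poisson processes. Their rates are $Rc$, $R(s-c)$ and $R(t-c)$. This stays true when the settings vary in time independently of the source. The two complete records of detection times thus have the same distribution.

For any source, a Bell inequality without a constant term, such as (\ref{che}), holds for each $\lambda$ and may be integrated against $\mu$. No inequality of this kind is violated under the conditions of (A) or (B), however many settings it contains.

\section*{7. Discussion and comments}

The model gives a precise form to the suggestion of Ref.~\cite{lok} that an impact parameter should accompany the orientation. Our $h$ is shared by the two photons, however, and belongs to an auxiliary space. We attach no microscopic meaning to it. Nor do we adopt the claim of Ref.~\cite{lok} that such parameters invalidate Bell's inequalities. Inequality (\ref{che}) holds for an arbitrary $\lambda$, and local parameters of the polarizers are already averaged in $A_E$ and $B_F$. Photon experiments with efficiencies above $2/3$ have violated inequalities of this type \cite{giu,chr}.

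Several cases remain open.

(i) For elliptical analyzers the interval (\ref{gap}) is not closed.

(ii) For unequal efficiencies put $x=1/\eta_A-1$ and $y=1/\eta_B-1$. Statement (A) gives a model when $\sqrt{xy}\ge1/2$. The example of Sec.~2 violates (\ref{che}) for small $r$ when $(x+y)/2<1/2$. The two boundaries touch only at $\eta_A=\eta_B=2/3$.

(iii) For a source that delivers a pair in almost every trial, inequalities with a constant term are not covered.

(iv) We have not treated the joint statistics of several detectors on one side. A setting with the polarizer removed has $\tr E$ equal to twice the detector efficiency, and is covered only when that trace satisfies assumption (ii).

\section*{8. Conclusion}

For the single and coincidence rates behind two linear polarizers, the efficiency at which a local description first becomes impossible is exactly $2/3$. At and below this value the rule (\ref{rule}) accounts for all states and all angles. Above it two settings on each side already suffice to exclude every local model. Additional linear settings cannot lower this limit, and elliptical ones can lower it by less than $0.033$.

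{\footnotesize
\begin{thebibliography}{99}
\bibitem{lok}
M.V. Lokaj\'{\i}\v{c}ek: Realistic theory of microscopic phenomena; a new solution of hidden-variable problem; arXiv preprint, November 1998.
\bibitem{pea}
P.M. Pearle: Hidden-variable example based upon data rejection; Phys. Rev. D 2 (1970), 1418.
\bibitem{ch}
J.F. Clauser, M.A. Horne: Experimental consequences of objective local theories; Phys. Rev. D 10 (1974), 526.
\bibitem{ebe}
P.H. Eberhard: Background level and counter efficiencies required for a loophole-free Einstein-Podolsky-Rosen experiment; Phys. Rev. A 47 (1993), R747.
\bibitem{mp}
S. Massar, S. Pironio: Violation of local realism versus detection efficiency; Phys. Rev. A 68 (2003), 062109.
\bibitem{lar}
J.-\AA. Larsson: Modeling the singlet state with local variables; Phys. Lett. A 256 (1999), 245.
\bibitem{gg}
N. Gisin, B. Gisin: A local hidden variable model of quantum correlation exploiting the detection loophole; Phys. Lett. A 260 (1999), 323.
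\bibitem{wan}
F. Wang: Bell tests with optimal local hidden variable models; arXiv:1411.6053.
\bibitem{bg}
N. Brunner, N. Gisin: Partial list of bipartite Bell inequalities with four binary settings; Phys. Lett. A 372 (2008), 3162.
\bibitem{pv}
K.F. P\'al, T. V\'ertesi: Quantum bounds on Bell inequalities; Phys. Rev. A 79 (2009), 022120.
\bibitem{bgss}
N. Brunner, N. Gisin, V. Scarani, C. Simon: Detection loophole in asymmetric Bell experiments; Phys. Rev. Lett. 98 (2007), 220403.
\bibitem{vpb}
T. V\'ertesi, S. Pironio, N. Brunner: Closing the detection loophole in Bell experiments using qudits; Phys. Rev. Lett. 104 (2010), 060401.
\bibitem{dl}
M.M. Deza, M. Laurent: Geometry of cuts and metrics; Springer 1997.
\bibitem{kri}
J.-L. Krivine: Constantes de Grothendieck et fonctions de type positif sur les sph\`eres; Adv. Math. 31 (1979), 16.
\bibitem{agt}
A. Ac\'{\i}n, N. Gisin, B. Toner: Grothendieck's constant and local models for noisy entangled quantum states; Phys. Rev. A 73 (2006), 062105.
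\bibitem{giu}
M. Giustina et al.: Bell violation using entangled photons without the fair-sampling assumption; Nature 497 (2013), 227.
\bibitem{chr}
B.G. Christensen et al.: Detection-loophole-free test of quantum nonlocality, and applications; Phys. Rev. Lett. 111 (2013), 130406.
\end{thebibliography}}
\end{document}
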